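\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Rank differences and class numbers modulo powers of two]
{Overpartition rank differences and class numbers modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine all Ramanujan-type congruences modulo powers of $2$ for the
Hurwitz class numbers, for sums of three squares, and for the two
overpartition rank differences of Bringmann and Lovejoy. The classification
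rests on a formula for the least $2$-class number of an imaginary quadratic
field with prescribed local behaviour, a counterpart at the prime $2$ of a
theorem of Wiles. We also show that, for large $x$, more than
$x/(\log x)^{0.293}$ positive integers up to $x$ occur as rank differences.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper we find the exact power of $2$ which divides all of the Hurwitz
class numbers $H(n)$, or all of the overpartition rank differences, in an
arbitrary arithmetic progression.

An \emph{overpartition} is a partition together with a choice, for each part
size that occurs, of whether to overline it. Its \emph{rank} is its largest
part less its number of parts. Write $\oa(n)$ for the excess of the
overpartitions of $n$ with even rank over those with odd rank, and $\oa_2(n)$
for the corresponding excess for Lovejoy's $M2$-rank. Let $r(n)$ count the
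representations of $n$ as a sum of three squares, and put $H(n)=0$ for
$n\equiv 1,2\pmod 4$. By comparing two weak Maass forms with Zagier's
Eisenstein series, Bringmann and Lovejoy \cite{BL} proved that for $n\geq 1$
\begin{equation}\label{BL}
(-1)^n\oa(n)=-16H(n)-\tfrac13 r(n),\qquad \oa_2(n)=-8H(n)+\tfrac13 r(n).
\end{equation}
They deduced some congruences in arithmetic progressions and pointed out that
there are many more. It is natural to ask for all of them.

For a prime modulus $\ell>3$, congruences $H(ak+b)\equiv 0\pmod \ell$ have
been studied by Beckwith, Raum and Richter \cite{BRR1,BRR2}. They relate the
question to the existence of imaginary quadratic fields with class number
prime to $\ell$ and prescribed behaviour at finitely many primes. For odd
$\ell$ such fields were found, under some restrictions, by Wiles \cite{Wi}.

The prime $2$ is different, because local conditions really do force
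divisibility. Genus theory is the first instance of this, and many further
congruences for class numbers are collected in \cite{UW}. Recently Kim
\cite{Ki} showed that holomorphic forms of half-integral weight with real
character and integral coefficients vanish modulo any power of $2$ on
progressions covering almost all integers. That theorem does not say on which
progressions a given congruence holds. For class numbers we answer this
completely.

We begin with fields. Write a fundamental discriminant as a product
$D=d_1\cdots d_T$ of prime discriminants, and let $p_i$ be the prime dividing
$d_i$. The \emph{R\'edei matrix} $R(D)=(r_{ij})$ is the $T\times T$ matrix
over $\F_2$ given in terms of Kronecker symbols by
\begin{equation}\label{redei}
(-1)^{r_{ij}}=\leg{d_i}{p_j}\quad (i\neq j),\qquad
(-1)^{r_{jj}}=\leg{D/d_j}{p_j}.
\end{equation}
Let $S$ be a finite set of primes containing $2$. Let $t$ be the number of
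indices $i$ with $p_i\in S$, let $D_S$ be the product of the corresponding
$d_i$, and let $M$ be the $t\times t$ submatrix of $R(D)$ on these indices.
Define
\begin{equation}\label{mu}
\mu_S(D):=2t-\rank M .
\end{equation}
We write $D'\sim_S D$ if $D$ and $D'$ are negative fundamental discriminants
and $D'/D$ is a square in $\Q_p$ for every $p\in S$. Finally, $\Cl(D)$ is the
narrow class group of $\Q(\sqrt D)$ and $h(D)$ is its order.

\begin{theorem}\label{fields}
Let $D$ be a negative fundamental discriminant.
\begin{itemize}
\item[$(i)$] If $D'\sim_S D$ and $D'\neq D_S$, then $2^{\mu_S(D)}$ divides
$h(D')$.
\item[$(ii)$] For every $j\geq\mu_S(D)$ there are infinitely many
$D'\sim_S D$ for which the $2$-part of $\Cl(D')$ is $(\Z/2\Z)^j$.
\end{itemize}
\end{theorem}

We have $H(|D'|)=h(D')$ apart from $H(3)=\frac13$ and $H(4)=\frac12$, and
$D'=-4$ can only occur as $D_S$. So the least value of $\ord_2H(|D'|)$ for
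$D'\sim_S D$ is
\begin{equation}\label{mS}
m_S(D):=
\begin{cases}
\min\big(\mu_S(D),\,\ord_2 H(|D_S|)\big)&\text{if } D_S\sim_S D,\\
\mu_S(D)&\text{otherwise.}
\end{cases}
\end{equation}

To pass to progressions, let $F$ be one of $H$, $r$, $\oa$, $\oa_2$. For
$n\geq1$ let $D=D(n)$ be the discriminant of $\Q(\sqrt{-n})$. Write
$n=4^cn_0$ with $4\nmid n_0$, and put $e_p=\lfloor \frac12\ord_p n\rfloor$.
We shall check in Section \ref{proofs} that
\begin{equation}\label{product}
F(n)=w_F(n)\,H(|D|)\prod_{p\text{ odd}}
\left(\sigma(p^{e_p})-\leg{D}{p}\sigma(p^{e_p-1})\right).
\end{equation}
Here $\sigma$ is the sum of divisors, $\sigma(p^{-1})=0$, and $w_F(n)$ is
read from the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & w_H & w_r & (-1)^{n+1}w_{\oa} & w_{\oa_2}\\ \hline
n_0\equiv 1,2 \bmod 4 & 2^c-1 & 12 & 4(2^{c+2}-3) & -4(2^{c+1}-3)\\
n_0\equiv 3 \bmod 8 & 3\cdot 2^c-2 & 24 & 24(2^{c+1}-1) & -24(2^c-1)\\
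n_0\equiv 7 \bmod 8 & 2^c & 0 & 2^{c+4} & -2^{c+3}
\end{array}
\]
With the convention $\ord_2 0=\infty$, set
\begin{equation}\label{nu}
\nu_{F,S}(n):=\ord_2 w_F(n)
+\sum_{\substack{p\in S,\ p\text{ odd}\\ p\mid D}}\ord_2\sigma(p^{e_p})
+m_S(D).
\end{equation}

\begin{theorem}\label{main}
Let $a\geq 1$ and $b$ be integers, let $S$ be the set of primes dividing $2a$,
and let $P$ be their product. For $F\in\{H,r,\oa,\oa_2\}$ we have
\[
\min_{\substack{n\geq 1\\ n\equiv b \bmod a}}\ord_2F(n)
=\min_{\substack{1\leq n\leq 16aP^4\\ n\equiv b\bmod a}}\nu_{F,S}(n).
\]
Thus $F$ vanishes modulo $2^j$ on the progression if and only if $j$ is at
most the right-hand side.
\end{theorem}

\noindent{\it Four remarks.}

\noindent 1) Apart from the divisor sums, the right-hand side involves only
ranks of matrices of Kronecker symbols at the primes of $S$, and class numbers
of discriminants dividing $8a$. Genus theory alone would give $t$ in place of
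$\mu_S(D)$, which can be as large as $2t$.

\noindent 2) The distribution theorems of Fouvry and Kl\"uners \cite{FK} and
of Smith \cite{Sm} concern typical discriminants. These have many prime
factors, so they do not attain the minimum \eqref{mS}. The device used for
Theorem \ref{fields}$(ii)$, lowering a corank by adjoining primes, is familiar
from work of Gerth \cite{Ge} and, for Selmer groups, of Mazur and Rubin
\cite{MR}. The point here is that the gain in the $4$-rank can match the loss
in the $2$-rank but can never exceed it.

\noindent 3) The proof shows that $\ord_2F(n)$ is unbounded on every
progression. Hence there is no congruence modulo $2^j$ with a nonzero constant
on the right.

\noindent 4) The tools are classical, and they are confined to the prime $2$.
We prove nothing here about odd moduli, nor about the much harder problem of
how class numbers are distributed in residue classes.

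\medskip

Corollaries \ref{real}, \ref{sixteen} and \ref{bound} illustrate the
classification. In the first, the rank differences detect the $4$-torsion in
the class group of a \emph{real} quadratic field.

\begin{corollary}\label{real}
Let $d>1$ be square-free with $d\equiv1\pmod 4$, and let $C$ be the number of
elements of $\Cl(d)$ of order dividing $4$.
\begin{itemize}
\item[$(i)$] The largest power of $2$ dividing $H(4d^2k-d)$ for all $k\geq1$
is $4C$.
\item[$(ii)$] The largest power of $2$ dividing $\oa(4d^2k-d)$ for all
$k\geq1$ is $32C$, and the same is true of $\oa_2$.
\end{itemize}
\end{corollary}

For example, $d=5$ and $d=145$ have $C=1$ and $C=4$. So for all $k\geq0$
\[
\oa(100k+95)\equiv 0\pmod{32},\qquad
\oa(84100k+83955)\equiv 0\pmod{128},
\]
and neither modulus can be doubled.

The next corollary shows the exceptional case of \eqref{mS} at work.

\begin{corollary}\label{sixteen}
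Let $p\equiv 1\pmod 4$ be prime. The largest power of $2$ dividing
$\oa(8p^2k+p)$ for all $k\geq0$ is $4\gcd(16,h(-4p))$. In particular, the
primes $p\equiv1\pmod 4$ for which
\[
\oa(8p^2k+p)\equiv0\pmod{64}\qquad\text{for all }k\geq 0
\]
have density $\frac1{16}$ among all primes, and this congruence never holds
modulo $128$.
\end{corollary}

There is also a sharp limit on how strong a congruence can be.

\begin{corollary}\label{bound}
Suppose that the progression $b\bmod a$ contains a positive square-free
integer, and let $\omega$ be the number of odd primes dividing $\gcd(a,b)$. If
$\oa$ vanishes modulo $2^j$ on the progression, then $j\leq 2\omega+4$. For
every $\omega\geq 0$ there is a progression for which equality holds.
\end{corollary}

Finally we ask which integers occur as rank differences. Andrews, Dyson and
Hickerson \cite{ADH} proved that the rank difference for partitions into
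distinct parts takes every integer value. Every positive integer is expected
to be the class number of an imaginary quadratic field (see Soundararajan
\cite{So}), but this is far from known. Using the split primes of a single
field in \eqref{product} gives $\gg x/(\log x)^{1/2}$ values up to $x$.
Letting the field depend on the primes gives more.

\begin{theorem}\label{values}
Let $\theta>1-1/\sqrt2=0.29289\ldots$. For all sufficiently large $x$, each of
the functions $H$ and $\oa$ takes at least $x/(\log x)^{\theta}$ distinct
integer values in $[1,x]$.
\end{theorem}

\section{R\'edei matrices and the proofs of Theorems \ref{fields} and
\ref{main}}\label{proofs}

We first recall what we need about $R(D)$. The entry $r_{ij}$ is the value,
written additively, of the genus character attached to $d_i$ at the prime
ideal above $p_j$. By the theorems of Gauss and R\'edei (\cite{Re}; see also
\cite{St}), the $2$-rank and the $4$-rank of $\Cl(D)$ are
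\begin{equation}\label{ranks}
\rho_2(D)=T-1,\qquad \rho_4(D)=T-1-\rank R(D).
\end{equation}

\begin{lemma}\label{delete}
Suppose that $D<0$ and that $p_T$ is odd. Let $R^*(D)$ be $R(D)$ with its last
row and last column removed. Then $\rank R^*(D)=\rank R(D)$.
\end{lemma}

\begin{proof}
By \eqref{redei} the rows of $R(D)$ sum to zero, so removing the last row does
not change the rank. Now write $\Q(\sqrt D)=\Q(\sqrt{-s})$ with $s$
square-free. The product of the prime ideals above the primes dividing $s$ is
the principal ideal $(\sqrt{-s})$, on which every genus character is trivial.
Hence the columns with $p_j\mid s$ sum to zero. The last column is among them
because $p_T$ is odd, so it too can be removed.
\end{proof}

Next we describe the discriminants equivalent to $D$. Put $g=D/D_S$. Since
$2\in S$, we have $g\equiv1\pmod 4$.

\begin{lemma}\label{family}
Let $D$ and $D'$ be negative fundamental discriminants, and put $g'=D'/D'_S$.
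Then $D'\sim_S D$ if and only if
\[
D'_S=D_S\qquad\text{and}\qquad \leg{g'}{p}=\leg{g}{p}\quad\text{for all }
p\in S.
\]
In this case $D$ and $D'$ have the same matrix $M$.
\end{lemma}

\begin{proof}
For $p\in S$ the integer $gg'$ is prime to $p$ and congruent to $1$ modulo
$4$. So $\Q_p(\sqrt{gg'})$ is unramified over $\Q_p$, and it equals $\Q_p$
precisely when $\leg{gg'}{p}=1$. Thus the stated conditions imply
$D'\sim_S D$.

Conversely, if $D'\sim_S D$ then $\Q(\sqrt{D_SD'_S})$ is unramified at every
$p\in S$. It is also unramified at all other primes, so it is $\Q$. Therefore
$D'_S=D_S$, and then $gg'$ is a square in $\Q_p$ for all $p\in S$.

The off-diagonal entries of $M$ depend only on $D_S$. The diagonal entries are
determined by $\leg{D_S/d_j}{p_j}\leg{g}{p_j}$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
$(i)$ By Lemma \ref{family} we have $D'=D_Sg'$, where $g'$ has $u\geq 1$ prime
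factors, all odd. List these last. Then $R^*(D')$ is obtained from $M$ by
adding $u-1$ rows and $u-1$ columns, so that
\[
\rank R^*(D')\leq \rank M+2(u-1).
\]
By \eqref{ranks} and Lemma \ref{delete},
\[
\ord_2h(D')\geq\rho_2(D')+\rho_4(D')=2(t+u-1)-\rank R^*(D')
\geq 2t-\rank M.
\]

$(ii)$ Number the prime discriminants so that $D_S=d_1\cdots d_t$, and put
$\rho=t-\rank M$. Then $\mu_S(D)=t+\rho$, and $j=t+\rho+s$ with $s\geq0$. Let
$V\subset\Q^\times/\Q^{\times2}$ be the $\F_2$-vector space generated by $-1$
and the primes in $S$. It contains the two subspaces
\[
A=\Big\{\prod_{i\leq t} d_i^{x_i}: xM=0\Big\},\qquad
B=\Big\{\prod_{i\leq t} p_i^{y_i}: My=0\Big\},
\]
where $x$ is a row vector and $y$ is a column vector. The $d_i$ are
independent modulo squares, as are the $p_i$, so both subspaces have dimension
$\rho$.

There is a linear map
$\lambda=(\lambda_1,\dots,\lambda_\rho):V\to\F_2^\rho$ which is bijective on
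both $A$ and $B$. To see this, write $A=(A\cap B)\oplus A'$ and
$B=(A\cap B)\oplus B'$, and choose isomorphisms $\phi:A\to\F_2^\rho$ and
$\psi:B'\to A'$. Define $\lambda$ to be $\phi$ on $A$ and $\phi\circ\psi$ on
$B'$, and extend it linearly from $A\oplus B'$ to $V$.

For an odd prime $q$ let $q^*=\leg{-1}{q}q$. By quadratic reciprocity,
$\leg{q^*}{p}=\leg{p}{q}$ for every prime $p\neq q$, including $p=2$. Put
$u=\rho+s+1$. Using Dirichlet's theorem, we choose distinct primes
$q_1,\dots,q_u$ outside $S$ as follows.
\begin{itemize}
\item For $k\leq\rho$, we require $\leg{v}{q_k}=(-1)^{\lambda_k(v)}$ for all
$v\in V$.
\item For $\rho<k<u$, we require
$q_k\equiv1\pmod{8\,q_1\cdots q_{k-1}\prod_{p\in S}p}$.
\item We choose $q_u$ so that $g'=q_1^*\cdots q_u^*$ has the sign of $g$, so
that $\leg{g'}{p}=\leg{g}{p}$ for $p\in S$, and so that
$\leg{q_u^*}{q_k}=-1$ for $\rho<k<u$.
\end{itemize}
The last requirement prescribes the quadratic characters modulo $q_u$ of $-1$
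and of finitely many distinct primes. It is therefore met by infinitely many
$q_u$. By Lemma \ref{family}, each choice gives a discriminant
$D'=D_Sg'\sim_S D$. From \eqref{redei} we find
\[
R^*(D')=
\begin{pmatrix}
M&X&0\\ Y&N&0\\ 0&0&I_s
\end{pmatrix},
\qquad X_{ik}=\lambda_k(d_i),\quad Y_{ki}=\lambda_k(p_i),
\]
for some $\rho\times\rho$ matrix $N$.

We claim that this matrix is invertible, whatever $N$ is. Suppose that
\[
My+Xz=0,\qquad Yy+Nz=0.
\]
If $xM=0$, the first equation gives $(xX)z=0$. The vector
$xX=\lambda(\prod d_i^{x_i})$ runs over $\lambda(A)=\F_2^\rho$, and hence
$z=0$. Then $My=0$, so $\prod p_i^{y_i}$ lies in $B$. Its image under
$\lambda$ is $Yy=0$, and hence $y=0$. This proves the claim.

By \eqref{ranks} and Lemma \ref{delete} we now have $\rho_4(D')=0$ and
$\rho_2(D')=t+u-1=j$, as required.
\end{proof}

We next verify \eqref{product}. For a negative fundamental discriminant $D$ we
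have \cite[p.~273]{Co}
\begin{equation}\label{cohen}
H(|D|f^2)=H(|D|)\prod_{p^e\| f}
\left(\sigma(p^e)-\leg{D}{p}\sigma(p^{e-1})\right).
\end{equation}
If $n_0\equiv 3\pmod 4$, then $n=|D|f^2$ with $\ord_2f=c$, and $\leg D2$ is
$-1$ or $1$ according as $n_0\equiv3$ or $7\pmod 8$. If
$n_0\equiv1,2\pmod 4$, then $D$ is even. In that case $H(n)=0$ for $c=0$,
while $\ord_2f=c-1$ for $c\geq1$. This gives the column $w_H$.

The column $w_r$ restates Gauss's theorem: $r(4n)=r(n)$, and in the three rows
of the table $r(n_0)$ equals $12H(4n_0)$, $24H(n_0)$ and $0$. The remaining
two columns then follow from \eqref{BL}.

The factor at an odd prime $p$ in \eqref{product} is always an integer. It is
$\sigma(p^{e_p})$ if $p\mid D$, and it is odd if $p\nmid D$, since
$\sigma(p^e)\equiv e+1\pmod 2$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\nu=\nu_{F,S}$. By \eqref{product}, \eqref{mS} and the preceding
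observation,
\begin{equation}\label{lower}
\ord_2F(n)\geq\nu(n)\qquad\text{for all }n\geq 1.
\end{equation}

Now fix a positive $n\equiv b\pmod a$, put $D=D(n)$, and take any
$D'\sim_S D$. We show that there is a positive $n'\equiv b\pmod a$ with
\begin{equation}\label{attain}
\ord_2F(n')=\nu(n)-m_S(D)+\ord_2H(|D'|).
\end{equation}
The number $n/|D'|$ is a square in $\Q_p$ for each $p\in S$. So there are a
positive rational number $f$, composed of primes in $S$, and units
$y_p\in\Z_p^\times$ such that
\[
n=|D'|f^2y_p^2\qquad(p\in S).
\]
Choose a prime $\ell\notin S$, not dividing $D'$, with
$\ell\equiv y_p\pmod{8a\Z_p}$ for all $p\in S$. Put $n'=|D'|f^2\ell^2$. Then
$n'/n\in1+8a\Z_p$ for all $p\in S$. It follows that $n'$ is an integer
congruent to $b$ modulo $a$, that $w_F(n')=w_F(n)$, and that $n$ and $n'$ have
the same valuations at the primes of $S$. Moreover $D(n')=D'$. In
\eqref{product} for $n'$, the only factor from outside $S$ which can differ
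from $1$ is $\ell+1-\leg{D'}{\ell}$, and this is odd. This proves
\eqref{attain}.

By Theorem \ref{fields} we may choose $D'$ with $\ord_2H(|D'|)=m_S(D)$.
Together with \eqref{lower}, this shows that $\ord_2F$ and $\nu$ have the same
minimum on the progression. We may also make $\ord_2H(|D'|)$ as large as we
like, which justifies Remark 3.

It remains to show that the minimum of $\nu$ is attained at some
$n\leq16aP^4$. Let $n\equiv b\pmod a$ be positive, and put $a_p=\ord_pa$. For
$p\in S$ we define an integer $n_p$ by dividing $n$ by a power of $p^2$, as
follows.
\begin{itemize}
\item If $p$ is odd and $\ord_pn\geq a_p+4$, we arrange that
$a_p\leq\ord_pn_p\leq a_p+3$ and $\ord_pn_p\equiv0$ or $1\pmod 4$.
\item If $p=2$ and $\ord_2n\geq a_2+6$, we arrange that $\ord_2n_2$ is $a_2+4$
or $a_2+5$.
\item In all other cases $n_p=n$.
\end{itemize}
We always have $n_p\equiv b\pmod{p^{a_p}}$, because in the first two cases
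both sides vanish. Choose $1\leq n'\leq16aP^4$ with
\[
n'\equiv n_2\pmod{2^{a_2+8}},\qquad
n'\equiv n_p\pmod{p^{a_p+4}}\quad(p\in S\text{ odd}).
\]
Then $n'\equiv b\pmod a$, and $n'/n_p$ is the square of a $p$-adic unit for
each $p\in S$. In particular $D(n')\sim_S D(n)$, so the last term of
\eqref{nu} is unchanged.

The term for an odd prime $p$ is either unchanged or becomes zero, since
$\sigma(p^e)$ is odd for even $e$. Finally, $n$ and $n'$ belong to the same
row of the table, and $c$ is either unchanged or lowered to a value which is
still at least $2$. In every entry of the table, $\ord_2w_F$ is a
nondecreasing function of $c\geq 2$. Hence $\nu(n')\leq\nu(n)$, and the proof
is complete.
\end{proof}

\section{Proof of the corollaries and of Theorem \ref{values}}

\begin{proof}[Proof of Corollary \ref{real}]
Here $S$ consists of $2$ and the $t$ primes dividing $d$. Every $n=d(4dk-1)$
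is congruent to $3$ modulo $4$, and each $p\mid d$ divides it exactly once.
Thus $c=0$ and $e_p=0$ for $p\mid d$. Also $D=D(n)$ is odd, with $D_S=d$.

Up to a square prime to $d$, the quotient $D/D_S$ equals $1-4dk$, so it is a
quadratic residue modulo every $p\mid d$. Therefore $M=R(d)$. As $D_S$ is
positive, the exceptional case of \eqref{mS} does not arise, and \eqref{ranks}
gives
\[
m_S(D)=2t-\big(t-1-\rho_4(d)\big)=2+\rho_2(d)+\rho_4(d).
\]
In other words $2^{m_S(D)}=4C$.

Both of the classes $3$ and $7$ modulo $8$ occur in the progression. On these,
$w_H$ takes the values $1,1$, while $w_{\oa}$ takes the values $24,16$ and
$w_{\oa_2}$ takes the values $0,-8$. Theorem \ref{main} now gives both parts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sixteen}]
Here $S=\{2,p\}$, and every $n=p(8pk+1)$ satisfies $D(n)\sim_S-4p$. So we are
in the exceptional case of \eqref{mS}, with $t=2$ and $M=R(-4p)$. By
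\eqref{ranks} we have $\mu_S(D(n))=3+\rho_4(-4p)$.

If $\rho_4(-4p)=0$ then $\ord_2h(-4p)=1$, and otherwise $\mu_S(D(n))=4$. In
either case
\[
m_S(D(n))=\min\big(4,\ord_2h(-4p)\big).
\]
Since $w_{\oa}(n)=4$ and $e_p=0$, the first assertion follows from Theorem
\ref{main}. Koymans \cite{Ko} proved that the primes $p$ for which $16$
divides the class number of $\Q(\sqrt{-p})$ have density $\frac1{16}$. All
such primes are congruent to $1$ modulo $4$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
Let $n$ be a positive square-free member of the progression. Then $c$ and all
of the $e_p$ are zero, and exactly $\omega$ odd primes of $S$ divide $D(n)$.
If $n\equiv3\pmod4$, then $t=\omega$ and $\ord_2w_{\oa}(n)\leq4$. Otherwise
$t=\omega+1$ and $\ord_2w_{\oa}(n)=2$. Since $m_S(D(n))\leq2t$, we obtain
$\nu_{\oa,S}(n)\leq2\omega+4$ in both cases. By \eqref{attain}, the value
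$\nu_{\oa,S}(n)$ is taken by $\ord_2\oa$ on the progression.

For equality, choose primes $p_1,\dots,p_\omega$ with
$p_i\equiv1\pmod{4p_1\cdots p_{i-1}}$, and let $d$ be their product. The
integers $n=d(4dk-1)$ with $n\equiv7\pmod8$ form a progression modulo $8d^2$.
It contains square-free integers by Dirichlet's theorem. As in the proof of
Corollary \ref{real} we have $D_S=d>0$ and $M=R(d)$, and now $R(d)=0$. Hence
$\nu_{\oa,S}(n)=4+2\omega$ throughout the progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Let $q\equiv7\pmod 8$ be prime, and let $f$ be odd with all of its prime
factors split in $\Q(\sqrt{-q})$. Then \eqref{product} gives
\begin{equation}\label{split}
H(qf^2)=h(-q)f,\qquad \oa(qf^2)=16\,h(-q)f.
\end{equation}
It therefore suffices to count the integers $h(-q)f\leq x/16$ of this shape.

Fix $0<\epsilon<\frac12$ and put
\[
z=\exp\big((\log x)^{\epsilon}\big),\quad
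y=\exp\big((\log x)^{1-\epsilon}\big),\quad
L=\sum_{z<p\leq y}\frac1p,\quad
k=\big\lfloor L/\sqrt2\big\rfloor.
\]
Then $L=(1-2\epsilon)\log\log x+o(1)$. Let $\mathcal Q$ consist of the first
$2^k$ primes $q\equiv7\pmod8$. These satisfy $q\ll k2^k$. For large $x$ we
therefore have $q\leq\log x$ and
\[
h(-q)\leq\sqrt q\,\log q\leq K:=k^22^{k/2}<z .
\]
By the Siegel--Walfisz theorem and partial summation,
\begin{equation}\label{SW}
\sum_{z<p\leq y}\frac{\chi(p)}p=o(1)
\end{equation}
uniformly for non-principal characters $\chi$ of modulus at most
$(\log x)^2$.

Choose $p_1,\dots,p_k$ independently from the primes in $(z,y]$, each $p$
having probability $1/(Lp)$. Let $Z$ be the number of $q\in\mathcal Q$ for
which all of the $p_i$ split in $\Q(\sqrt{-q})$. By \eqref{SW}, a given $q$ is
counted with probability
\[
\left(\tfrac12+o(1/L)\right)^k=(1+o(1))\,2^{-k},
\]
and two distinct members of $\mathcal Q$ are both counted with probability
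$(1+o(1))4^{-k}$. So the mean of $Z$ is $1+o(1)$ and the mean of $Z^2$ is
$2+o(1)$. By the Cauchy--Schwarz inequality, $Z>0$ with probability at least
$\frac13$ for large $x$.

Let $\mathcal M$ be the set of products $m=p_1\cdots p_k$ for which $Z>0$.
Each product comes from at most $k!$ tuples, and hence
\[
\sum_{m\in\mathcal M}\frac1m\geq\frac{L^k}{3\,k!}.
\]
For each $m\in\mathcal M$, fix one $q\in\mathcal Q$ such that all prime
factors of $m$ split in $\Q(\sqrt{-q})$. We have $m\leq y^k=x^{o(1)}$. So by
the Siegel--Walfisz theorem there are $\gg x/(Km\log x)$ primes $\ell$ which
split in this field and satisfy
\[
\sqrt x<\ell\leq \frac{x}{16Km}.
\]
Each integer $h(-q)m\ell$ is at most $x/16$ and is of the shape \eqref{split}.
It determines $m$ and $\ell$, because $h(-q)<z$ and $y<\sqrt x$. By Stirling's
formula, the number of such integers is
\[
\gg\frac{x}{K\log x}\cdot\frac{L^k}{k!}
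=\frac{x}{k^2\log x}\cdot\frac{(L/\sqrt2)^k}{k!}
\gg\frac{x\,e^{L/\sqrt2}}{k^3\log x}
=\frac{x}{(\log x)^{1-(1-2\epsilon)/\sqrt2+o(1)}}.
\]
Taking $\epsilon$ small in terms of $\theta$ completes the proof.
\end{proof}

\end{document}
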